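\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\sA}{\mathscr A}
\newcommand{\sD}{\mathscr D}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\stab}{\operatorname{Stab}}

\title{\bf A short proof of locality of the critical probability\\ for transitive graphs of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

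\begin{document}
\maketitle

\begin{abstract}
Hutchcroft proved in 2018 that the critical probability of Bernoulli bond percolation is continuous along every locally convergent sequence of transitive graphs whose exponential growth rates are bounded away from $1$. We give a short proof of this theorem from Harris's inequality and the sharpness of the phase transition. The proof does not distinguish between unimodular and nonunimodular graphs: one elementary sprinkling estimate replaces both the two-ghost inequality and the theory of percolation on nonunimodular graphs.

The same estimate also yields Hutchcroft's bound $\bP_{p_c}(|K_o|\geq n)\leq Cn^{-\delta}$, with constants depending only on the degree and the growth rate, and removes the hypothesis of unimodularity from it.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \textbf{Bernoulli-$p$ bond percolation} on a graph $G=(V,E)$, each edge is open with probability $p$, independently of the others. We denote the law by $\bP_p=\bP_p^G$ and write $K_v$ for the \textbf{cluster} of $v$, the set of vertices joined to $v$ by open paths. All our graphs are infinite, connected and locally finite. A graph is \textbf{transitive} if its automorphism group acts transitively on its vertices. On such a graph we fix a root $o$ and define the \textbf{critical probability} and the \textbf{growth} by
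\[
p_c(G)=\inf\bigl\{p:\bP_p(|K_o|=\infty)>0\bigr\},
\qquad
\gr(G)=\lim_{r\to\infty}|B(o,r)|^{1/r},
\]
where $B(o,r)$ is the ball of radius $r$ in the graph distance.

Transitive graphs $G_i$ \textbf{converge locally} to a transitive graph $G$ if, for each $r$, the rooted balls of radius $r$ in $G_i$ and $G$ are isomorphic for all large $i$. Schramm conjectured that $p_c(G_i)\to p_c(G)$ in this situation, provided that $\limsup_i p_c(G_i)<1$ \cite[Conjecture 1.2]{BNP}. Our purpose is to give a simple proof of the following case of the conjecture, which is the main theorem of \cite{Hloc}.

\begin{theorem}[Hutchcroft]\label{thm:locality}
If transitive graphs $G_i$ converge locally to a transitive graph $G$ and $\liminf_{i\to\infty}\gr(G_i)>1$, then $p_c(G_i)\to p_c(G)$.
\end{theorem}

We first recall what is known. Lower semicontinuity of $p_c$ is an easy consequence of sharpness \cite[\S14.2]{Pete}, \cite{DCT}, so the difficulty lies in upper semicontinuity. Before \cite{Hloc}, this had been proved for toroidal slabs \cite{GM}, for Cayley graphs of abelian groups \cite{MT}, and for uniformly nonamenable graphs that converge to a tree \cite{BNP} or have a strong spherical symmetry \cite{SXZ}. Further cases were settled in \cite{HH,CMT}. Easo and Hutchcroft \cite{EH} then proved the whole conjecture, and Tran and Nguyen \cite{TN} have given a version for site percolation.

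The proof of Theorem~\ref{thm:locality} in \cite{Hloc} has two separate halves. For unimodular graphs it rests on the \emph{two-ghost inequality}, which is obtained from the method of Aizenman, Kesten and Newman \cite{AKN} using a signed mass transport and a maximal inequality for an exploration martingale. For nonunimodular graphs it establishes that the modular function is continuous in the local topology, and then appeals to the main results of the long paper \cite{Hnon}. The proof in \cite{EH} takes both halves as inputs. The proof given here uses neither, and is contained in Sections~\ref{sec:background}--\ref{sec:locality}.

With a little more work, the method also gives the second main result of \cite{Hloc}, which was proved there for unimodular graphs only. It is not needed for Theorem~\ref{thm:locality}.

\begin{theorem}\label{thm:tail}
Given $g>1$ and $M<\infty$, there are $C,\delta>0$ such that every transitive graph with degree at most $M$ and growth at least $g$ satisfies
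\[
\bP_{p}(|K_o|\geq n)\leq Cn^{-\delta}\qquad\text{for all $p\leq p_c$ and $n\geq1$.}
\]
\end{theorem}

The optimal exponent $1/2$ is known for nonunimodular graphs \cite{Hnon}, and has been announced for all nonamenable transitive graphs \cite{OAI}, but with constants that depend on the graph. As far as we know, the uniformity in Theorem~\ref{thm:tail} is new in the nonunimodular case.

\medskip
\noindent\textbf{Proof sketch.}
Let $p<q<p_c$, and suppose that large $p$-clusters are common. Let $W$ be the $q$-cluster of a set $S$. We show that a large $p$-cluster rarely comes near $W$ without belonging to it, and we use this twice. First let $S$ be a single vertex. By Harris's inequality a positive proportion of the neighbourhood of $W$ lies in large $p$-clusters, and hence mostly in $W$. So the graph has a finite set that expands very little. Next let $S$ be a sparse random set. Averaging over the finite set just found, we deduce that nearby vertices are $q$-connected with probability bounded below. On a graph of exponential growth this is impossible below $p_c$.

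\subsection{The contact inequality}\label{sec:contactstatement}

Give the edges independent labels $U_e$, uniform on $[0,1]$, and call $e$ \textbf{$t$-open} if $U_e\leq t$. We write $\P$ and $\E$ for probability and expectation in this coupling. Fix $0<p<q<1$ and $S\subseteq V$. The \emph{$p$-cluster} of $v$ is denoted $K_v$, and we set
\[
W=\{v\in V: v\text{ is joined to $S$ by a $q$-open path}\}.
\]
Paths of length zero are allowed. For $\Lambda\subseteq V$, let $B(\Lambda,k)$ be the set of vertices within distance $k$ of $\Lambda$, and let $\partial_k\Lambda=B(\Lambda,k)\setminus\Lambda$.

\begin{theorem}[Contact inequality]\label{thm:contact}
If $G$ has degrees at most $d$, then for every $z\in V$ and $k\geq1$,
\begin{equation}\label{eq:contact}
\sum_{y\in V}\P\bigl(y\in\partial_kW,\ z\in K_y\bigr)\leq\frac{(d/p)^k}{q-p}\,\P(z\in W).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:contact}
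If $G$ has degrees at most $d$, then for every $\Lambda\subseteq V$ and $k,n\geq1$,
\begin{equation}\label{eq:contactsum}
\sum_{y\in\Lambda}\P\bigl(y\in\partial_kW,\ |K_y|\geq n\bigr)\leq\frac{(d/p)^k}{(q-p)n}\sum_{z\in B(\Lambda,n)}\P(z\in W).
\end{equation}
\end{corollary}

By averaging, both inequalities remain true when $S$ is random and independent of the labels.

The principle that sprinkling merges clusters which touch in many places is an old one. See \cite{HP,BT}, and \cite{Htrans,DERST} for quantitative forms close in spirit to \eqref{eq:contact}; sprinkling was first applied to locality on nonamenable graphs in \cite{BNP}. Averaging over a set of small boundary goes back to \cite{AKN,BK}, and the random source, or \emph{ghost field}, is used as in \cite{AB,Hloc}. From \cite{Hloc} we take the idea of opening a short path to bring two clusters into contact, and the plan of playing a two-arm bound against the two-point estimate of \cite{Hexp}. What we believe to be new is the use of \eqref{eq:contact} to \emph{produce} the set over which one averages. This is the step that makes unimodularity irrelevant.

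\section{Sharpness, growth, and the two-point function}\label{sec:background}

We use two standard results. The first is \textbf{Harris's inequality} \cite{Harris}: two events that are preserved by lowering labels are positively correlated. The second is the \textbf{sharpness of the phase transition} \cite{AB,DCT}, in the form proved in \cite{DCT}: on every transitive graph,
\begin{align}
\bE_p|K_o|&<\infty &&\text{if $p<p_c$,}\label{eq:chi}\\
\bP_p(|K_o|=\infty)&\geq p-p_c &&\text{if $p>p_c$.}\label{eq:meanfield}
\end{align}
Write $\tau_p(u,v)=\bP_p(v\in K_u)$ and $P_p(n)=P_p^G(n)=\bP_p^G(|K_o|\geq n)$. A cluster $K_v$ has at least $n$ vertices if and only if it has at least $n$ vertices joined to $v$ inside $B(v,n)$. In particular, $P_p^G(n)$ depends only on $p$ and the ball of radius $n$ in $G$.

Growth enters only through the following lemma from \cite{Hexp}, whose proof we repeat.

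\begin{lemma}\label{lem:kappa}
If $G$ is transitive, $q<p_c$ and $k\geq1$, then $\tau_q(o,x)\leq\gr(G)^{-k}$ for some $x\in B(o,k)$.
\end{lemma}

\begin{proof}
Let $\kappa=\min_{x\in B(o,k)}\tau_q(o,x)$. By Harris's inequality and transitivity, $\tau_q(o,y)\geq\kappa^j$ for all $y\in B(o,jk)$. Thus $\kappa^j|B(o,jk)|\leq\bE_q|K_o|<\infty$. Take $j$th roots and let $j\to\infty$.
\end{proof}

\section{Proof of the contact inequality}\label{sec:contact}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
For an oriented edge $e$ from $e^-$ to $e^+$, let $\sA_e$ be the event that, in the graph $G\setminus e$,
\[
\text{$e^-$ is $q$-connected to $S$,\qquad $e^+$ is not $q$-connected to $S$,\qquad $e^+$ is $p$-connected to $z$.}
\]
This event is independent of $U_e$. Suppose that $\sA_e$ holds and $p<U_e\leq q$. Then $z\in W$. Moreover $K_z$ contains $e^+$ and is not $q$-connected to $S$ in $G\setminus e$. Any $q$-open path from $S$ to $K_z$, stopped on first reaching $K_z$, must therefore use $e$, and it can do so only as its last step, from $e^-$ to $e^+$. Such a path exists, so the oriented edge $e$ is determined by the labels. The events $\sA_e\cap\{p<U_e\leq q\}$ are thus disjoint subsets of $\{z\in W\}$, and
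\begin{equation}\label{eq:entry}
(q-p)\sum_e\P(\sA_e)\leq\P(z\in W).
\end{equation}

For a simple path $\gamma=(v_0,\dots,v_j)$ with $j\geq1$ and first edge $e$, let
\[
\sD_\gamma=\{v_0\in W,\quad v_1,\dots,v_j\notin W,\quad z\in K_{v_j}\}.
\]
On $\sD_\gamma$ the edge $e$ is not $q$-open, and the other $j-1$ edges of $\gamma$ do not touch $W$. Resample the labels of these $j-1$ edges. With probability $p^{j-1}$ they all become $p$-open, in which case $W$ is unchanged and $\sA_e$ holds. Hence $p^{j-1}\P(\sD_\gamma)\leq\P(\sA_e)$.

If $y\in\partial_kW$ and $z\in K_y$, then $\sD_\gamma$ holds for a shortest path $\gamma$ from $W$ to $y$, and this path has length between $1$ and $k$. At most $d^{j-1}$ paths of length $j$ begin with a given oriented edge, so
\[
\sum_{y\in V}\P\bigl(y\in\partial_kW,\ z\in K_y\bigr)\leq\sum_{j=1}^k(d/p)^{j-1}\sum_e\P(\sA_e).
\]
Since $d/p\geq2$, the geometric sum is at most $(d/p)^k$, and \eqref{eq:entry} completes the proof.
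\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:contact}]
Sum \eqref{eq:contact} over $z\in B(\Lambda,n)$. If $y\in\Lambda$ and $|K_y|\geq n$, then at least $n$ of these vertices $z$ belong to $K_y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:locality}}\label{sec:locality}

We measure the expansion of $G$ at scale $r$ by
\[
\Phi(r)=\inf\bigl\{|B(\Lambda,r)|/|\Lambda|:\Lambda\subseteq V\text{ finite and nonempty}\bigr\}.
\]
The first bound below says that large subcritical clusters are rare when $\Phi$ is large. The second says that, under exponential growth, they are also rare when $\Phi$ is small.

\begin{prop}\label{prop:main}
Let $G$ be transitive of degree $d$, and let $0<p<q<p_c$. For all $k,n\geq1$,
\begin{align}
\Phi(k)P_p(n)&\leq1+\frac{(d/p)^k}{(q-p)n},\label{eq:first}\\
\frac14P_p(n)^2&\leq\gr(G)^{-k}+\frac{(d/p)^k}{(q-p)n}\,\Phi(n).\label{eq:second}
\end{align}
\end{prop}

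\begin{proof}[Proof of \eqref{eq:first}]
Take $S=\{o\}$, so that $\E|W|<\infty$ by \eqref{eq:chi}. Using in turn the definition of $\Phi$, Harris's inequality, and \eqref{eq:contactsum} with $\Lambda=V$, we have
\begin{align*}
\Phi(k)P_p(n)\,\E|W|&\leq P_p(n)\sum_{y\in V}\P\bigl(y\in B(W,k)\bigr)\\
&\leq\sum_{y\in V}\P\bigl(y\in B(W,k),\ |K_y|\geq n\bigr)
\leq\E|W|+\frac{(d/p)^k}{(q-p)n}\,\E|W|.
\end{align*}
Divide by $\E|W|$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:second}]
Write $P=P_p(n)$. Let $S$ contain each vertex with probability $h$, independently of the other vertices and of the labels. As $q$-clusters are finite, $\P(o\in W)=1-\bE_q[(1-h)^{|K_o|}]$ increases continuously from $0$ to $1$ with $h$. Choose $h$ so that $\P(o\in W)=P/2$. By transitivity, the terms of each sum in \eqref{eq:contactsum} are all equal. Dividing by $|\Lambda|$ and taking the infimum over finite $\Lambda$ gives
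\begin{equation}\label{eq:upper}
\P\bigl(o\in\partial_kW,\ |K_o|\geq n\bigr)\leq\frac{(d/p)^k}{(q-p)n}\,\Phi(n).
\end{equation}

To bound the left side from below, take $x\in B(o,k)$ as in Lemma~\ref{lem:kappa}. Harris's inequality, applied conditionally on $S$, gives $\P(x\in W,\,|K_o|\geq n)\geq P^2/2$. Next, condition on the $q$-cluster $D$ of $x$ and on $S\cap D$, which together determine whether $x\in W$. If $o\notin D$, then $o\in W$ only if $o$ is $q$-connected to $S$ outside $D$, and this has conditional probability at most $P/2$. Thus $\P(x\in W,\,o\in W)\leq\tau_q(o,x)+P^2/4$, and
\begin{align*}
\P\bigl(o\in\partial_kW,\ |K_o|\geq n\bigr)&\geq\P\bigl(x\in W,\ |K_o|\geq n\bigr)-\P(x\in W,\ o\in W)\\
&\geq\frac14P^2-\gr(G)^{-k}.
\end{align*}
Together with \eqref{eq:upper} this is \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locality}]
Lower semicontinuity is proved as in \cite[\S14.2]{Pete}. Let $p_*=\liminf_i p_c(G_i)$. If $p_*<p\leq1$, then \eqref{eq:meanfield} gives $P_p^G(n)=\lim_iP_p^{G_i}(n)\geq p-p_*$ for every $n$, so that $p_c(G)\leq p$. Hence $p_c(G)\leq p_*$.

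Suppose now that $\limsup_ip_c(G_i)>p_c(G)$. After passing to a subsequence, there are $p$, $q$, $g$ and $d$ such that every $G_i$ has degree $d$ and
\[
p_c(G)<p<q<p_c(G_i),\qquad\gr(G_i)\geq g>1.
\]
Let $\theta=\bP_p^G(|K_o|=\infty)>0$. Choose $k$, then $m$, then $n\geq m$, so large that
\[
g^{-k}<\frac{\theta^2}8,\qquad
\frac{(d/p)^k}{(q-p)m}\cdot\frac2\theta<\frac{\theta^2}8,\qquad
\frac{(d/p)^m}{(q-p)n}\leq1.
\]
Fix $i$ for which the balls of radius $n$ in $G_i$ and $G$ are isomorphic. On $G_i$ we then have $P_p(m)\geq P_p(n)\geq\theta$. Applied to $G_i$, the bound \eqref{eq:first} with $m$ in place of $k$ gives $\Phi(m)\leq2/\theta$. The bound \eqref{eq:second} with $m$ in place of $n$ now gives
\[
\frac{\theta^2}4\leq g^{-k}+\frac{(d/p)^k}{(q-p)m}\cdot\frac2\theta<\frac{\theta^2}4,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:tail}}\label{sec:tail}

The choice of $n$ above is exponential in $m$, which is too wasteful for a power law. To avoid this loss we use unimodularity for the first time. Write $\stab_uv$ for the orbit of $v$ under the automorphisms that fix $u$. A transitive graph is \textbf{unimodular} if $|\stab_uv|=|\stab_vu|$ for all vertices $u,v$. We need two textbook facts \cite[\S8.2]{LP}. First, it suffices to check this equality for neighbours. Second, unimodular graphs satisfy the \textbf{mass-transport principle}: $\sum_vF(o,v)=\sum_vF(v,o)$ for every $F:V^2\to[0,\infty]$ invariant under the diagonal action of $\Aut(G)$.

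\begin{lemma}\label{lem:subcritical}
Let $G$ be transitive with degree $d$ and growth at least $g>1$, and let $\lambda=\min\{g,1+1/d\}$. For all $0<p<p_c$ and $k,n\geq1$,
\[
\frac14P_p(n)^2\leq\lambda^{-k}+\frac{(d/p)^k}{(p_c-p)n}.
\]
\end{lemma}

\begin{proof}
It suffices to prove this with an arbitrary $q\in(p,p_c)$ in place of $p_c$.

Suppose that $G$ is unimodular, and take $S$ as in the proof of \eqref{eq:second}. Apply the mass-transport principle to $F(y,z)=\P(y\in\partial_kW,\ z\in K_y)$ and use \eqref{eq:contact}:
\[
n\,\P\bigl(o\in\partial_kW,\ |K_o|\geq n\bigr)\leq\sum_{z}F(o,z)=\sum_yF(y,o)\leq\frac{(d/p)^k}{q-p}.
\]
So \eqref{eq:upper}, and hence \eqref{eq:second}, holds with $\Phi(n)$ replaced by $1$. This gives the claim.

If $G$ is nonunimodular, we use a quantitative form of the fact that $G$ is nonamenable \cite{SW}. There are neighbours $u,v$ such that $a=|\stab_uv|$ exceeds $b=|\stab_vu|$. In the orbit of the pair $(u,v)$, every vertex is the first coordinate of $a$ pairs and the second coordinate of $b$ pairs. Counting the pairs with first coordinate in a finite set $\Lambda$ gives $a|\Lambda|\leq b|B(\Lambda,1)|$. As $a/b\geq1+1/d$, iteration gives $\Phi(k)\geq\lambda^k$, and the claim follows from \eqref{eq:first}.
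\end{proof}

To pass from $p$ to $p_c$ we use the following instance of an inequality of O'Donnell and Servedio \cite{OS}.

\begin{lemma}\label{lem:derivative}
If $G$ is transitive of degree $d$, then $\frac{\mathrm d}{\mathrm dt}P_t(n)\leq\sqrt{dn/(t(1-t))}$ for all $0<t<1$ and $n\geq1$.
\end{lemma}

\begin{proof}
Explore $K_o$ by a fixed rule, revealing one at a time the edges that touch the vertices found so far. Stop when $n$ vertices have been found or no such edge remains. At most $dn$ edges are revealed; say $a$ of them are open and $b$ closed, and put $Z=(1-t)a-tb$. Each of the finitely many outcomes has probability $t^a(1-t)^b$, so
\[
\frac{\mathrm d}{\mathrm dt}P_t(n)=\frac{\bE_t\bigl[Z\,\mathbf 1(|K_o|\geq n)\bigr]}{t(1-t)}.
\]
The contributions of successive edges to $Z$ are martingale increments, whence $\bE_tZ^2=t(1-t)\bE_t[a+b]\leq t(1-t)dn$. Apply the Cauchy--Schwarz inequality.
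\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
It suffices to bound $P_{p_c}(n)$ for $n\geq2$, with constants depending on $g$ and the degree $d\leq M$. Counting paths gives $p_c\geq1/d$. Since $\tau_q(o,x)\geq q$ for $x\in B(o,1)$, Lemma~\ref{lem:kappa} with $k=1$ gives $p_c\leq1/g$. Set
\[
p=p_c-\frac{n^{-2/3}}{2d},\qquad
k=\left\lceil\frac{\log n}{6\log(2d^2)}\right\rceil,\qquad
\delta=\frac{\log\lambda}{12\log(2d^2)}\leq\frac1{12}.
\]
Then $p\geq1/(2d)$, so that $(d/p)^k\leq2d^2n^{1/6}$, while $\lambda^{-k}\leq n^{-2\delta}$. Lemmas~\ref{lem:subcritical} and~\ref{lem:derivative} give, respectively,
\[
\frac14P_p(n)^2\leq n^{-2\delta}+4d^3n^{-1/6}
\qquad\text{and}\qquad
P_{p_c}(n)-P_p(n)\leq\frac{n^{-1/6}}{\sqrt{1-1/g}}.
\]
Hence $P_{p_c}(n)\leq C(d,g)\,n^{-\delta}$.
\end{proof}

As in \cite[Corollary 5.1]{Hloc}, the tail bound gives a rate of convergence in Theorem~\ref{thm:locality}, now without unimodularity.

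\begin{corollary}
Let $G_1$ and $G_2$ be transitive graphs with degree at most $M$ and growth at least $g>1$, whose rooted balls of radius $R\geq1$ are isomorphic. Then $|p_c(G_1)-p_c(G_2)|\leq CR^{-\delta}$, with $C$ and $\delta$ as in Theorem~\ref{thm:tail}.
\end{corollary}

\begin{proof}
We may assume that $p=p_c(G_1)>p_c(G_2)$. By \eqref{eq:meanfield} and Theorem~\ref{thm:tail},
\[
p-p_c(G_2)\leq P_p^{G_2}(R)=P_p^{G_1}(R)\leq CR^{-\delta}.\qedhere
\]
\end{proof}

\section{Closing remarks}

\begin{remark}
For uniformly nonamenable sequences, the case singled out in \cite{BNP}, only \eqref{eq:first} is needed. Indeed $\Phi(m)\geq\Phi(1)^m$ then tends to infinity uniformly along the sequence, so the bound $\Phi(m)\leq2/\theta$ is already a contradiction for large $m$.
\end{remark}

\begin{remark}
The contact inequality involves two parameters, whereas the two-ghost inequality holds at a single parameter and has many other uses. We have avoided the latter inequality rather than reproved it. In the unimodular case it also gives a larger exponent in Theorem~\ref{thm:tail} than the one obtained here, which we have not tried to optimize.
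\end{remark}

\end{document}
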